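\documentclass[a4paper,11pt]{article}

\usepackage{a4wide}
\usepackage[english]{babel}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[colorlinks,bookmarks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\E}{\mathbb{E}}

\title{On normalized Brownian functionals and the additivity of\\ first hitting times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Consider a Brownian motion $B$ up to the time $T_1$ at which it reaches $1$, and an independent uniform variable $U$. Elie, Rosenbaum and Yor computed all the moments of the positive and negative parts of $B_{UT_1}/\sqrt{T_1}$. We derive their theorem from the reflection principle, by adding two independent hitting times and making one rational change of variable.
\end{abstract}

\section{Introduction}\label{intro}

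Let $B$ be a standard Brownian motion, $S_t=\sup_{u\leq t}B_u$ and $T_a=\inf\{t\geq 0,~B_t=a\}$ for $a>0$. This note is concerned with the functionals
$$A_{\pm}^{(m)}=\frac{1}{T_1^{1+m/2}}\int_0^{T_1}(B_t^{\pm})^m dt,\qquad A^{(m)}=A_+^{(m)}-A_-^{(m)},$$
where $x^{\pm}=\max(\pm x,0)$ and $0^m$ is read as $0$ for every $m$. If $U$ is uniform on $[0,1]$ and independent of $B$, then $\E[A_{\pm}^{(m)}]=\E[(\alpha^{\pm})^m]$, with
$$\alpha=\frac{B_{UT_1}}{\sqrt{T_1}}.$$
The main theorem of Elie, Rosenbaum and Yor \cite[Theorem 3.1]{ery} gives these expectations for all $m\geq 0$.\footnote{Statements of \cite{ery} and \cite{triplet} are numbered as in the arXiv versions.} It determines the law of $\alpha$, and shows that the mean of $A^{(m)}$ vanishes exactly when $m=1$. Our aim is to give a simpler proof of it.\\

\noindent We know of two earlier proofs. In \cite{ery}, the power of $T_1$ is written as a Gamma integral. The resulting Laplace transform is computed with an exponential martingale, the law of the maximum of a Brownian bridge and an inverse Gaussian integral. The two signs are then handled separately, the negative one through a lemma on the difference of two divergent integrals. In \cite{triplet}, Rosenbaum and Yor identify the law of $(\alpha,1/\sqrt{T_1},S_{UT_1})$. They work with local time, through L\'evy's theorem, and match two Mellin transforms, using again the Gamma integral, the martingale and the inverse Gaussian integral. A factorization involving the three dimensional Bessel process and a further density computation then give back the result of \cite{ery}. For the single value $m=1$, there are also proofs by time reversal \cite[Appendix A]{ery} and by enlargement of filtration \cite{formulas}. A survey is given in \cite{survey}.\\

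\noindent From \cite{triplet} we borrow the idea of keeping the maximum (there, the local time) as a variable of integration. Our observation is that, once this is done, no transform and no martingale is needed. Viewed as a function of $t$, the density of $(S_t,B_t)$ at $(s,x)$ is twice the density of $T_{2s-x}$. The time still needed to go from $x$ to $1$ is an independent copy of $T_{1-x}$. Since hitting times add, the total duration is a copy of $T_{1+2s-2x}$, whose negative moments are Gaussian moments. One substitution, common to both signs, finishes the computation. We claim only this derivation: the laws below are those found in \cite{ery,triplet}, or follow readily from them.\\

\noindent Section \ref{m1} discusses the centering property. Section \ref{genm} contains the main theorem, its consequences and, in Section \ref{proofmain}, its complete proof, which can be read on its own. Appendices \ref{proofdens} and \ref{apptriplet} show that the same argument yields the density of $\alpha$ and the joint law of \cite{triplet}.

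\section{The centered case $m=1$}\label{m1}

We begin with the best known instance of the result, \cite[Theorem 2.1]{ery}.

\begin{theorem}\label{center}
The variable $A^{(1)}=T_1^{-3/2}\int_0^{T_1}B_tdt$ lies in $L^p$ for every finite $p\geq 1$, and $\E[A^{(1)}]=0$.
\end{theorem}

\noindent This is deduced from the general theorem in Section \ref{comments}. The cancellation has a simple description. By Theorem \ref{dens} below, $S_{UT_1}$ is uniform on $[0,1]$ and, given $S_{UT_1}=s$, the density of $\alpha$ consists of two half Gaussian curves meeting at $0$, with scale $1/2$ on the left and scale $s$ on the right. Hence
$$\E[\alpha\,|\,S_{UT_1}=s]=\sqrt{\frac{2}{\pi}}\,\Big(s-\frac12\Big),$$
and the right hand side averages to zero over $[0,1]$.

\section{The case of a general exponent}\label{genm}

\subsection{The main theorem}

Let $N$ be a standard Gaussian variable. For $m>-1$, we put, as in \cite{ery},
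$$I_{\pm}^{(m)}=\E[A_{\pm}^{(m)}],\qquad c_m=\E[|N|^m],\qquad \phi(m)=\int_0^2\frac{y^{m+1}}{1+y}dy.$$
The next statement is given in \cite{ery} for $m\geq 0$. The range $-1<m<0$ requires no additional work.

\begin{theorem}\label{main}
For every $m>-1$,
$$I_+^{(m)}=\frac{c_m}{2^{m+1}}\,\phi(m),\qquad I_-^{(m)}=\frac{c_m}{2^{m+1}}\,\log 3.$$
\end{theorem}

\subsection{Comments on Theorem \ref{main}}\label{comments}

\noindent $\bullet$ The mean of $A^{(m)}$ has the sign of $m-1$. Indeed, it has the sign of $\phi(m)-\log 3$. The integral defining $\phi$ is a strictly convex function of $m\in[-1,+\infty)$, and
$$\phi(-1)=\log 3,\qquad \phi(1)-\phi(-1)=\int_0^2(y-1)dy=0.$$
Thus $\phi-\log 3$ is negative on $(-1,1)$, zero at $1$ and positive on $(1,+\infty)$. The convexity and these two values are already noted in \cite{ery}. The dilogarithm estimate of $\phi'(0)$ used there is not needed to get the sign.\\

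\noindent $\bullet$ For $m\geq 0$ and $p\geq 1$, Jensen's inequality for the measure $dt/T_1$ on $[0,T_1]$ gives
$$\big(A_{\pm}^{(m)}\big)^p\leq A_{\pm}^{(mp)},$$
and the right hand side is integrable by Theorem \ref{main}. So all the moments of $A_{\pm}^{(m)}$ are finite. With the previous comment, this proves Theorem \ref{center}.

\subsection{The law under uniform sampling}

The proof of Theorem \ref{main} applies to any test function in place of a power. It therefore gives densities without Mellin inversion, see Appendix \ref{proofdens}.

\begin{theorem}\label{dens}
The pair $(S_{UT_1},\alpha)$ has density
$$k(s,y)=\sqrt{\frac{2}{\pi}}\,\frac{2}{1+2s}\exp\Big(-\frac12\Big(\frac{y^+}{s}+2y^-\Big)^2\Big),\qquad 0<s<1,~y\in\mathbb{R}.$$
In particular, $S_{UT_1}$ is uniform on $[0,1]$.
\end{theorem}

\noindent Integrating in $s$, with $w=2s$, we recover \cite[Theorem 3.2]{ery}:

\begin{corollary}
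The density of $\alpha$ at $y$ equals
$$\sqrt{\frac{2}{\pi}}\int_0^2\frac{e^{-2y^2/w^2}}{1+w}dw\quad\text{if }y\geq 0,\qquad \sqrt{\frac{2}{\pi}}\,(\log 3)\,e^{-2y^2}\quad\text{if }y\leq 0.$$
\end{corollary}

\subsection{Proof of Theorem \ref{main}}\label{proofmain}

For $a>0$ and $t>0$, let
$$q_a(t)=\frac{a}{\sqrt{2\pi t^3}}\,e^{-a^2/(2t)}.$$
We use three textbook facts, see \cite[Sections 2.6 and 2.8]{ks}. The first two are given by the reflection principle, and the third by the strong Markov property at $T_a$.
\begin{itemize}
\item[(i)] $T_a$ has density $q_a$. Equivalently, it has the law of $a^2/N^2$.
\item[(ii)] $(S_t,B_t)$ has density $(s,x)\mapsto 2q_{2s-x}(t)$ on $\{s>0,~x<s\}$.
\item[(iii)] $q_a*q_b=q_{a+b}$ for $a,b>0$.
\end{itemize}
All the integrands below are non negative, so the order of integration may be changed freely.

\subsubsection*{Step 1: Adding two hitting times}

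Fix $t>0$. We have $\{t<T_1\}=\{S_t<1\}$. On this event, $T_1-t$ is the hitting time of $1-B_t$ by the Brownian motion $(B_{t+u}-B_t)_{u\geq 0}$, which is independent of $(S_t,B_t)$. Thus, for any Borel function $F\geq 0$, using (i) and (ii), and then (iii),
\begin{align}
\E\Big[\int_0^{T_1}F(S_t,B_t,T_1)dt\Big]
&=2\int_0^1ds\int_{-\infty}^sdx\int_0^{\infty}\!\!\int_0^{\infty}F(s,x,t+u)\,q_{2s-x}(t)\,q_{1-x}(u)\,dt\,du\nonumber\\
&=2\int_0^1ds\int_{-\infty}^s\E\big[F(s,x,T_{1+2s-2x})\big]dx.\label{key}
\end{align}

\subsubsection*{Step 2: A change of variable}

Take $F(s,x,r)=(x^{\pm})^m\,r^{-1-m/2}$. By (i), $\E[T_a^{-1-m/2}]=c_{m+2}\,a^{-m-2}$, so \eqref{key} reads
$$I_{\pm}^{(m)}=2c_{m+2}\int_0^1ds\int_{-\infty}^s\Big(\frac{x^{\pm}}{1+2s-2x}\Big)^m\frac{dx}{(1+2s-2x)^2}.$$
For fixed $s$, set
\begin{equation}\label{change}
v=\frac{x}{1+2s-2x},\qquad \frac{dv}{1+2s}=\frac{dx}{(1+2s-2x)^2}.
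\end{equation}
As $x$ increases from $-\infty$ to $s$, $v$ increases from $-1/2$ to $s$. Therefore
$$I_{\pm}^{(m)}=c_{m+2}\int_0^1\frac{2\,ds}{1+2s}\int_{-1/2}^s(v^{\pm})^mdv.$$
The inner integral is $s^{m+1}/(m+1)$ for the sign $+$, and $2^{-m-1}/(m+1)$ for the sign $-$. Since the Gaussian moments satisfy $c_{m+2}=(m+1)c_m$, we conclude that
$$I_+^{(m)}=\frac{c_m}{2^{m+1}}\int_0^1\frac{(2s)^{m+1}}{1+2s}\,2\,ds=\frac{c_m}{2^{m+1}}\,\phi(m),\qquad
I_-^{(m)}=\frac{c_m}{2^{m+1}}\int_0^1\frac{2\,ds}{1+2s}=\frac{c_m}{2^{m+1}}\,\log 3.$$
This proves Theorem \ref{main}.\qed

\appendix

\section*{Appendices}

\section{Proof of Theorem \ref{dens}}\label{proofdens}

Let $f\geq 0$ be a Borel function on $\mathbb{R}^2$. For $F(s,x,r)=f(s,x/\sqrt{r})/r$, the left hand side of \eqref{key} is $\E[f(S_{UT_1},\alpha)]$. By (i) and \eqref{change},
$$\E[f(S_{UT_1},\alpha)]=\int_0^1\frac{2\,ds}{1+2s}\,\E\Big[N^2\int_{-1/2}^sf(s,v|N|)dv\Big].$$
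Put $y=v|N|$. The condition $-1/2<v<s$ becomes $|N|>y^+/s+2y^-$, so the last expectation equals
$$\int_{\mathbb{R}}f(s,y)\,\E\big[|N|\,\mathbf{1}_{\{|N|>y^+/s+2y^-\}}\big]dy.$$
As $\E[|N|\mathbf{1}_{\{|N|>b\}}]=\sqrt{2/\pi}\,e^{-b^2/2}$ for $b\geq 0$, the density is $k$. Finally,
$$\int_{\mathbb{R}}k(s,y)dy=\frac{2}{1+2s}\Big(s+\frac12\Big)=1,$$
so that $S_{UT_1}$ is uniform.\qed

\section{Connection with the triplet of Rosenbaum and Yor}\label{apptriplet}

Equation \eqref{key} describes the law of $(S_{UT_1},B_{UT_1},T_1)$, and is thus another form of the law obtained in \cite{triplet}. Its Laplace transform in $T_1$ appears, in terms of local time, in Section 2.3 of that paper. Step 1 above is therefore also a short proof of their result, as we now make explicit.\\

\noindent Let $Z=S_{UT_1}-B_{UT_1}$ and let $G\geq 0$ be a Borel function on $\mathbb{R}^3$. We apply \eqref{key} to
$$F(s,x,r)=\frac1r\,G\Big(s,\,s-x,\,\frac{1+2s-2x}{\sqrt r}\Big).$$
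Writing $z=s-x$ and using (i), we get
$$\E\Big[G\Big(S_{UT_1},Z,\frac{1+2Z}{\sqrt{T_1}}\Big)\Big]=\int_0^1ds\int_0^{\infty}\frac{2\,dz}{(1+2z)^2}\,\E\big[N^2G(s,z,|N|)\big].$$
Hence the three variables on the left are independent. The first is uniform on $[0,1]$. The other two have densities $2/(1+2z)^2$ and $\sqrt{2/\pi}\,\rho^2e^{-\rho^2/2}$ on $(0,+\infty)$. This is the statement of \cite[Corollary 1.2]{triplet} for the first hitting time.

\end{document}
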